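\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}_{\mathrm{int}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Imm}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{\bf Levinson's theorems for Aharonov-Bohm operators\\ from a matrix factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
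We give an elementary proof of the Levinson theorems of Kellendonk, Pankrashkin and Richard for the Aharonov-Bohm operators, in degree $0$ and in higher degrees. The symbol of the wave operator, considered inside a square and not only on its boundary, is a quotient of two matrices which are affine in the Weyl function. Linear homotopies then deform its boundary values into $1-Q+e^{-i\vartheta}Q$, where $Q$ is a spectral projection of the $2\times2$ matrix defining the boundary condition. The same projection describes the bundle of bound states, and the equality of the topological numbers reduces to one trigonometric integral. Neither a case-by-case study nor an index theorem is needed.
\end{abstract}

\section{Introduction}

Kellendonk and Richard have shown in several papers, see for instance \cite{KR,KRx}, that Levinson's theorem can be read as an index theorem: the wave operator has a symbol $\bG$ defined on the boundary of a square, and the number of bound states is minus the winding number of $\bG$. With Pankrashkin they proved in \cite{KPR} such a relation for all Aharonov-Bohm operators. Their main result concerns families. When the boundary condition and the flux run over a closed manifold, the Chern number of the bundle of bound states is minus a higher winding number of $\bG$.

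Two methods are used in \cite{KPR} and in the survey \cite{R}. The first one computes the winding number in more than thirty cases and applies only in degree $0$. The second one obtains an equality of $K$-theory classes, and then converts it into an equality of numbers. The difficulty lies in this conversion. It rests either on the duality theorem of Elliott, Natsume and Nest \cite{ENN}, or on an identification with the Toeplitz extension, the six-term exact sequence and a computation from \cite{KRS}. More recent approaches through index pairings \cite{AR} or spectral flow \cite{ACLR} deal with the number of bound states in potential scattering.

In this paper one argument on $2\times 2$ matrices replaces both methods. The formula for $\bG$ also makes sense inside the square. This extension appears in \cite[Sec.~2]{R} for a model on the half-line, where it serves to define the boundary values. Our observation is that it factorizes through the Weyl function and fails to be invertible exactly at the bound states. One can thus shrink the boundary of the square around these points and bring $\bG$ into a normal form.

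Several ingredients are classical. The factorization plays the role of the Jost matrix in the usual proofs of Levinson's theorem, see \cite{AW} for general boundary conditions. Counting eigenvalues by the monotonicity of the Weyl function is a standard tool of extension theory \cite{DM}. The splitting of a linear pencil by a spectral projection comes from Atiyah and Bott \cite{AB}. Finally, the pairing with a loop of the form $1-Q+e^{-i\vartheta}Q$ is a well-known computation, which also ends the argument of \cite[App.~A]{KPR}; we carry it out in full.

The paper is organized as follows. Section \ref{secModel} recalls from \cite{PR} the eigenfunctions and the wave operator, which are our only input about the model. Section \ref{secSymbol} contains the factorization. The normal form is obtained in Section \ref{secNormal}, and the $0$-degree theorem \cite[Thm.~3]{KPR} is read off from it. In Section \ref{secHigh} we deduce the higher degree theorem \cite[Thm.~15]{KPR}, under its original hypotheses, and the example \cite[Prop.~17]{KPR}. The $K$-theoretic equality contained in that theorem already has a one-line proof in \cite{KPR}. We keep that proof, but the numerical equalities no longer depend on it.

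\section{The Aharonov-Bohm model}\label{secModel}

\subsection{Extensions and bound states}

For $\alpha\in(0,1)$, consider in $L^2(\R^2)$ the operator $(-i\nabla-A_\alpha)^2$ defined on $C_c^\infty(\R^2\setminus\{0\})$, with $A_\alpha(x_1,x_2)=\alpha(x_2,-x_1)/|x|^2$. Its self-adjoint extensions $H=H^{CD}_\alpha$ are labelled by the \emph{admissible} pairs $C,D\in M_2(\C)$, those for which $CD^*$ is Hermitian and $CC^*+DD^*$ is invertible \cite[Sec.~3]{PR}. Multiplying $C$ and $D$ on the left by the same invertible matrix changes neither $H$ nor the number
\[
n:=\#\{\text{negative eigenvalues of }CD^*\}.
\]
All eigenvalues are counted with multiplicity. After such a multiplication we can, and shall, assume that
\[
C=\tfrac12(1-U),\qquad D=\tfrac i2(1+U)\qquad\text{for a unique }U\in U(2).
\]
Then $CC^*+DD^*=1$ and $CD^*=\frac i4(U-U^*)$. The spectral projection $Q$ of $CD^*$ for $(-\infty,0)$ has rank $n$, and it is also the spectral projection of $U$ for the open upper half-circle. We write $y=(U,\alpha)$ for the parameters and usually omit them.

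The extensions differ only in the channels of angular momentum $0$ and $-1$, which form the space $\HH\cong L^2(\R_+,r\,\dd r)\otimes\C^2$. We shall use the number $s:=\sin(\pi\alpha)$ and the diagonal matrices
\[
\nu:=\diag(\alpha,1-\alpha),\quad \mu:=\diag(0,1),\quad J:=\diag(1,-1),\quad \Phi:=e^{-i\pi\nu/2},
\]
\[
m(\kappa):=\frac{2s}{\pi}\,\Gamma(1-\nu)^2\Big(\frac\kappa2\Big)^{2\nu},\qquad b(\kappa):=m(\kappa)^{1/2}\qquad(\kappa>0).
\]
Here $-m(\kappa)$ is the Weyl function at the energy $-\kappa^2$. The spectrum of $H$ in $[0,\infty)$ is purely absolutely continuous, and by \cite[Lem.~4(i)]{PR}
\begin{equation}\label{eqEig}
\ker(H+\kappa^2)=\gamma(\kappa)\ker\big(Dm(\kappa)+C\big),\qquad
[\gamma(\kappa)\xi](r):=\frac{2(\kappa/2)^\nu}{\Gamma(\nu)}K_\nu(\kappa r)\,\xi,
\end{equation}
with $K_\nu$ the Macdonald function. The map $\gamma(\kappa):\C^2\to\HH$ is injective, and it is continuous in $(\alpha,\kappa)$ by dominated convergence. We denote by $P$ the orthogonal projection onto the span of the eigenfunctions.

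\subsection{The wave operator and its symbol}

Let $H_0=-\Delta$, let $A$ be the generator of dilations, and let $\Omega$ be the restriction to $\HH$ of the wave operator $\Omega_-(H,H_0)$. The wave operators are complete \cite[Sec.~5]{PR}, so that
\begin{equation}\label{eqCompl}
\Omega^*\Omega=1,\qquad \Omega\Omega^*=1-P.
\end{equation}
In our notation, \cite[Thm.~11]{PR} states that $\Omega=\varphi(A)+\tilde\varphi(A)\widetilde S(\sqrt{H_0})$ with
\begin{align}
\varphi(x)&:=e^{i\pi(\mu-\nu)/2}\,
\frac{\Gamma\big(\frac{1+\mu+ix}2\big)}{\Gamma\big(\frac{1+\mu-ix}2\big)}\,
\frac{\Gamma\big(\frac{1+\nu-ix}2\big)}{\Gamma\big(\frac{1+\nu+ix}2\big)},\nonumber\\
\tilde\varphi(x)&:=\frac{e^{-i\pi\mu/2}\,e^{\pi x/2}}{2\pi}\,
\frac{\Gamma\big(\frac{1+\mu+ix}2\big)}{\Gamma\big(\frac{1+\mu-ix}2\big)}\,
\Gamma\big(\tfrac{1+\nu-ix}2\big)\,\Gamma\big(\tfrac{1-\nu-ix}2\big),\nonumber\\
\widetilde S(\kappa)&:=2is\,b\Phi\,\big(Dm\Phi^2+C\big)^{-1}D\,b\Phi J.\label{eqS}
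\end{align}
The matrix $\varphi(x)$ is unitary. By Stirling's formula it extends continuously to $(\alpha,x)\in(0,1)\times[-\infty,\infty]$, with $\varphi(-\infty)=1$ and $\varphi(+\infty)=J\Phi^2$. The identity $\Gamma(z)\Gamma(1-z)=\pi/\sin(\pi z)$ at $z=\frac12(1+\nu+ix)$ gives
\begin{equation}\label{eqRatio}
\tilde\varphi(x)=\varphi(x)\,J\,\frac{e^{i\pi\nu/2}\,e^{\pi x/2}}{2\cos\big(\frac\pi2(\nu+ix)\big)}
=\varphi(x)\,J\,(t+\Phi^2)^{-1},\qquad t:=e^{-\pi x}.
\end{equation}
Hence $\tilde\varphi$ extends continuously in the same way, with $\tilde\varphi(-\infty)=0$ and $\tilde\varphi(+\infty)=1$. We call
\begin{equation}\label{eqW}
W(\kappa,x):=\varphi(x)+\tilde\varphi(x)\widetilde S(\kappa)
\end{equation}
the \emph{symbol} of $\Omega$. One has $W(\kappa,-\infty)=1$, while $W(\kappa,+\infty)=S(\kappa)$ is the unitary scattering matrix.

Let $\blacksquare:=[0,\infty]\times[-\infty,\infty]$, with $\kappa$ as horizontal coordinate. Its boundary $\square$ is parametrized clockwise by $\vartheta\in\R/2\pi\Z$. The symbol extends continuously to $\blacksquare$, see Lemma \ref{lemThr} below, and the loop studied in \cite{KPR} is
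\[
\bG:=W|_\square .
\]

\section{The symbol inside the square}\label{secSymbol}

\subsection{The factorization}

Call a two-dimensional subspace of $\C^2\oplus\C^2$ \emph{Lagrangian} if it is the range of a map $w\mapsto(aw,cw)$, with $a,c\in M_2(\C)$ and $a^*c$ Hermitian. For such a pair and for $N\in M_2(\C)$,
\begin{equation}\label{eqInv}
Na+c\ \text{ is invertible if }\Imm N\text{ is positive or negative definite.}
\end{equation}
Indeed, $(Na+c)w=0$ implies $0=\Imm\langle aw,(Na+c)w\rangle=\langle aw,(\Imm N)aw\rangle$. Then $aw=0$ and $cw=0$, so $w=0$. This applies in particular to
\[
F(N):=ND^*+C^*.
\]
Let us also introduce the diagonal unitary matrix
\[
u(x):=\frac{1+t\Phi^2}{t+\Phi^2},\qquad\text{which satisfies}\qquad
u(0)=1,\quad u(\pm\infty)=\Phi^{\mp2},\quad \Imm u(x)=\frac{s(1-t^2)}{|t+\Phi^2|^2}.
\]
For $x\neq0$ the matrix $\Imm u(x)$ is thus definite and has the sign of $x$.

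\begin{lemma}\label{lemFact}
For $\kappa\in(0,\infty)$ and $x\in[-\infty,\infty]$ one has
\begin{equation}\label{eqFact}
W=\varphi J(b\Phi)^{-1}\cdot F(mu)\cdot F(m\Phi^2)^{-1}\,b\Phi J .
\end{equation}
In particular, $W(\kappa,x)$ is singular if and only if $x=0$ and $F(m(\kappa))$ is singular.
\end{lemma}

\begin{proof}
Since $CD^*=DC^*$, one has $(DN+C)D^*=DF(N)$, and therefore $(Dm\Phi^2+C)^{-1}D=D^*F(m\Phi^2)^{-1}$. Inserting \eqref{eqS} and \eqref{eqRatio} into \eqref{eqW} and commuting diagonal matrices, we get
\[
W=\varphi J(b\Phi)^{-1}\Big[F(m\Phi^2)+\frac{2is\,m\Phi^2}{t+\Phi^2}\,D^*\Big]F(m\Phi^2)^{-1}\,b\Phi J.
\]
The bracket equals $F(mu)$ because $\Phi^2+2is=\Phi^{-2}$. The last assertion follows from \eqref{eqInv}.
\end{proof}

\subsection{Singular points and bound states}

\begin{lemma}\label{lemZero}
\begin{enumerate}
\item[i)] The map $w\mapsto\gamma(\kappa)D^*w$ is a bijection from $\ker F(m(\kappa))$ onto $\ker(H+\kappa^2)$.
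\item[ii)] The operator $H$ has exactly $n$ eigenvalues.
\item[iii)] Let $0<\kappa_-<\kappa_+$ be such that all eigenvalues of $H$ lie in $(-\kappa_+^2,-\kappa_-^2)$. Then $F(N)$ is invertible for every Hermitian $N$ with $0<N\le m(\kappa_-)$ or $N\ge m(\kappa_+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The isometry $w\mapsto(D^*w,C^*w)$ maps $\C^2$ into the plane $\{(\xi,\eta)\mid C\xi=D\eta\}$, hence onto it. So $(Dm+C)\xi=0$ if and only if $(\xi,-m\xi)=(D^*w,C^*w)$ for a unique $w$, that is, $\xi=D^*w$ with $F(m)w=0$. With \eqref{eqEig} this proves i).

On $\ker D=\ker D^*$ one has $U=-1$, and $F(N)$ acts there as the identity. Thus $\ker F(N)$ has the same dimension as the kernel of the restriction of
\[
DF(N)=DND^*+CD^*
\]
to $\ran D=(\ker D)^\perp$. For Hermitian $N$ this restriction is Hermitian. Its eigenvalues $\lambda_1(N)\le\dots$ increase with $N$, and strictly so if the increment is positive definite. The negative ones among the $\lambda_j(0)$ are those with $j\le n$. As $\kappa$ goes from $0$ to $\infty$, $\lambda_j(m(\kappa))$ increases strictly from $\lambda_j(0)$ to $+\infty$. It therefore vanishes once if $j\le n$ and never otherwise, which proves ii).

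For iii), if $0<N\le m(\kappa_-)$, then $\lambda_j(N)\le\lambda_j(m(\kappa_-))<0$ for $j\le n$, and $\lambda_j(N)>\lambda_j(0)\ge0$ for $j>n$. If $N\ge m(\kappa_+)$, then $\lambda_j(N)\ge\lambda_j(m(\kappa_+))>0$ for all $j$.
\end{proof}

\subsection{The thresholds}

The next lemma says that $\bG$ is a well-defined unitary loop. This is known from the list of limits in \cite[Prop.~13]{PR}, but we include a proof which avoids that list. The limits are fixed points of the dilations acting on boundary conditions, as in the one-channel picture of \cite[Sec.~2.4]{DG}.

\begin{lemma}\label{lemThr}
The symbol $W$ extends continuously to $\blacksquare$, and $\bG$ takes its values in $U(2)$.
\end{lemma}

\begin{proof}
With $a=bD^*$ and $c=b^{-1}C^*$, formula \eqref{eqFact} reads
\begin{equation}\label{eqPlane}
W=\varphi J\Phi^{-1}\,(ua+c)(\Phi^2a+c)^{-1}\,\Phi J.
\end{equation}
By \eqref{eqInv} the right-hand side is defined for any Lagrangian plane. It does not depend on the pair $(a,c)$ representing the plane, and it is continuous on the closed set of Lagrangian planes in the Grassmannian.

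Here the plane is $\Lambda_\kappa=(\kappa^\nu\oplus\kappa^{-\nu})\Lambda_1$. Its Pl\"ucker coordinates are constant multiples of powers of $\kappa$, so it converges as $\kappa\to0$ and as $\kappa\to\infty$. Each limit is invariant under the group $\kappa^\nu\oplus\kappa^{-\nu}$, hence under the generator $\nu\oplus(-\nu)$ and its spectral projection $1\oplus0$. Being Lagrangian, the limit is then $\ran\Pi\oplus\ker\Pi$ for an orthogonal projection $\Pi$ commuting with $\nu$. Taking $(a,c)=(\Pi,1-\Pi)$ in \eqref{eqPlane}, we find that $W(\kappa,x)$ tends to the unitary matrix
\begin{equation}\label{eqSide}
\varphi(x)\,J\big(u(x)\Phi^{-2}\,\Pi+1-\Pi\big)J .
\end{equation}
For $x=+\infty$ this shows that $\widetilde S$ has limits at $0$ and $\infty$, and the continuity on $\blacksquare$ follows from \eqref{eqW}. On the two horizontal edges $W$ is equal to $1$ and to $S$.
\end{proof}

\section{A normal form and the $\boldsymbol{0}$-degree theorem}\label{secNormal}

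We now let $y=(U,\alpha)$ vary in a compact set. The hypotheses below hold trivially if this set is a point.

\begin{prop}\label{propNormal}
Let $X\subset U(2)\times(0,1)$ be compact, and assume that $\bG$ is continuous on $X\times\square$. Then $Q$ is continuous on $X$, and smooth if $X$ is a submanifold. Furthermore:
\begin{enumerate}
\item[a)] The map $\bG:X\times\square\to U(2)$ is homotopic to $\beta:=1-Q+e^{-i\vartheta}Q$.
\item[b)] If $P$ is norm continuous on $X$, the vector bundles $\ran P$ and $\ran Q$ are isomorphic.
\end{enumerate}
\end{prop}

\subsection{Deformation of the symbol}

\begin{proof}[Proof of Proposition \ref{propNormal} a) and of the regularity of $Q$]
By polar decomposition it suffices to construct a homotopy with values in $GL_2(\C)$. For two maps $g,g':X\times\square\to GL_2(\C)$, write $g\approx g'$ if $g$ is homotopic to $g'G$ for some continuous $G:X\to GL_2(\C)$. This is an equivalence relation.

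1) \emph{Shrinking the square.} Since $S$ is a restriction of $\bG$, formula \eqref{eqW} shows that $W$ is continuous on $X\times\blacksquare$. Its singular points form a compact set which does not meet $X\times\square$. By Lemmas \ref{lemFact} and \ref{lemZero} they are the points with $x=0$ and $-\kappa^2\in\sigma_p(H)$. So there exist $0<\kappa_-<\kappa_+<\infty$, independent of $y$, such that they all satisfy $\kappa_-<\kappa<\kappa_+$. Hence $\bG$ is homotopic to the restriction of $W$ to the boundary of
\[
R:=[\kappa_-,\kappa_+]\times[-1,1].
\]
From now on we identify $\square$ with $\partial R$, traversed clockwise.

The first factor in \eqref{eqFact} is an invertible function on the contractible set $(0,1)\times R$, so it can be deformed to $1$. The last factor is invertible on $X\times R$, and contracting $R$ to a point deforms it to a function of $y$ alone. Thus $\bG\approx F(mu)$.

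2) \emph{Replacing $mu$ by a scalar.} Choose $\varepsilon\in(0,1)$ with $\varepsilon\le m(\kappa_-)$ and $m(\kappa_+)\le1/\varepsilon$ on $X$. Set $z:=\ell(\kappa)+ix$, where $\ell$ is the affine function with $\ell(\kappa_-)=\varepsilon$ and $\ell(\kappa_+)=1/\varepsilon$, and consider
\[
N_\tau:=(1-\tau)\,mu+\tau z,\qquad\tau\in[0,1].
\]
If $x\ne0$, then $\Imm N_\tau$ is definite. At the two points of $\partial R$ with $x=0$, one has $0<N_\tau\le m(\kappa_-)$ or $N_\tau\ge m(\kappa_+)$. By \eqref{eqInv} and Lemma \ref{lemZero} iii), $F(N_\tau)$ is invertible on $X\times\partial R$. Thus $\bG\approx F(z)$.

3) \emph{Splitting the pencil.} On the eigenspace of $U$ for $e^{i\theta}$, $\theta\in(-\pi,\pi]$, the matrix $F(z)=zD^*+C^*$ is the identity if $\theta=\pi$, and otherwise it is equal to $(z-\tan\frac\theta2)D^*$ with $D^*\neq0$. The projection $Q$ corresponds to $\theta\in(0,\pi)$, and for these eigenvalues Lemma \ref{lemZero} iii) gives $\varepsilon<\tan\frac\theta2<1/\varepsilon$. They stay in a fixed compact arc of the open upper half-circle. So $Q$ is a Riesz projection of $U$ for a fixed contour, which gives its regularity.

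On $\ran Q$ we move the zeros $\tan\frac\theta2$ linearly to $1$, and they never meet $z(\partial R)$. In other words, the segment from $F(z)$ to
\[
F(z)(1-Q)+(z-1)D^*Q=\big[1-Q+(z-1)Q\big]\,\big[F(z)(1-Q)+D^*Q\big]
\]
consists of matrices which are invertible on $X\times\partial R$. The last bracket is invertible on all of $X\times R$, and can be discarded as in 1). Since $z-1$ turns once clockwise around $0$, we obtain $\bG\approx\beta$.

4) We have shown that $\bG$ is homotopic to $\beta G$ with $G$ depending only on $y$. Restrict this homotopy to a point $\vartheta_0$ of the bottom edge, where $\bG=1$. As $\beta(\cdot,\vartheta_0)$ is homotopic to $\beta(\cdot,0)=1$, the map $G$ is homotopic to $1$.
\end{proof}

\subsection{The bundle of bound states}

\begin{proof}[Proof of Proposition \ref{propNormal} b)]
Since $n\le2$, Lemma \ref{lemZero} allows us to write any $f\in\ran P$ as
\begin{equation}\label{eqDec}
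f=\gamma(\kappa_1)D^*w_1+\gamma(\kappa_2)D^*w_2,\qquad F(m_j)w_j=0,\qquad \kappa_-\le\kappa_1\le\kappa_2\le\kappa_+,
\end{equation}
where $m_j:=m(\kappa_j)$ and the $w_j$ may vanish. The sum $w:=w_1+w_2$ depends only on $f$, and linearly. We claim that $f\mapsto Qw$ is an isomorphism from $\ran P$ to $\ran Q$.

Set $\xi_j:=D^*w_j$, so that $C^*w_j=-m_j\xi_j$ and $\langle w_j,CD^*w_k\rangle=-\langle\xi_j,m_j\xi_k\rangle$. Use this for $j\le k$, and the complex conjugate of the term $(1,2)$ for the term $(2,1)$. It gives
\[
\langle w,CD^*w\rangle=-\big\langle\xi_1+\xi_2,m_1(\xi_1+\xi_2)\big\rangle-\big\langle\xi_2,(m_2-m_1)\xi_2\big\rangle.
\]
If $Qw=0$, the left-hand side is non-negative. Then $\xi_1+\xi_2=0$, and either $\xi_2=0$ or $\kappa_1=\kappa_2$, so $f=0$. Both fibres have dimension $n$, hence the map is bijective on each fibre.

For the continuity, take a convergent sequence $(y_l,f_l)\to(y,f)$ in the bundle $\ran P$, and decompose each $f_l$ as in \eqref{eqDec} into two orthogonal terms. These terms are bounded. By compactness $\gamma(\kappa)$ is bounded from below on $X\times[\kappa_-,\kappa_+]$, so the $\xi_j$ are bounded, and so are the $w_j$ since $\|w_j\|^2=\|\xi_j\|^2+\|m_j\xi_j\|^2$. Every subsequence thus has a further subsequence along which the $\kappa_j$ and the $w_j$ converge, and the limits provide a decomposition \eqref{eqDec} of $f$. Hence $w$ depends continuously on $(y,f)$.
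\end{proof}

\subsection{The $0$-degree Levinson's theorem}

We write $\wind[\bG]$ for the winding number of $\det\bG$ along $\square$.

\begin{theorem}[{\cite[Thm.~3]{KPR}}]\label{thmZero}
Let $\alpha\in(0,1)$ and let $(C,D)$ be admissible. Then
\[
\wind[\bG]=-\#\sigma_p(H^{CD}_\alpha)=-\#\{\text{negative eigenvalues of }CD^*\}.
\]
\end{theorem}

\begin{proof}
Apply Proposition \ref{propNormal} a) to a single point. Since $\det\beta=e^{-in\vartheta}$, the winding number is $-n$, and $n=\#\sigma_p(H)$ by Lemma \ref{lemZero} ii).
\end{proof}

\begin{rem}
The contribution of the scattering matrix alone can also be recovered. Let $\Pi_0$ and $\Pi_\infty$ be the projections in \eqref{eqSide} for $\kappa=0$ and $\kappa=\infty$. The argument of $u$ goes from $-\pi\nu$ to $\pi\nu$, and the contributions of $\varphi$ on the two vertical edges cancel. The variation of $\arg\det S(\kappa)$ from $0$ to $\infty$ is therefore
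\[
2\pi\big(\tr(\nu\Pi_\infty)-\tr(\nu\Pi_0)-n\big).
\]
This is the quantity $\phi_2$ tabulated in \cite[Sec.~3.3]{KPR}.
\end{rem}

\section{The higher degree theorem}\label{secHigh}

\subsection{The algebras and the pairings}

We first recall the terms in which the theorem is stated. Let $\E$ be the $C^*$-algebra on $\HH$ generated by the products $\chi(A)\psi(\sqrt{H_0})$, where $\chi$ and $\psi$ are continuous $M_2(\C)$-valued functions on $[-\infty,\infty]$ and $[0,\infty]$. Sending such a product to the restriction of $\chi(x)\psi(\kappa)$ to $\square$ defines a morphism ${\tt q}$ from $\E$ onto $C(\square,M_2(\C))$, whose kernel is the ideal $\K$ of compact operators \cite{GI,KRx}. Clearly $\Omega\in\E$ and ${\tt q}(\Omega)=\bG$. For a compact space $X$ one gets an index map
\[
\ind:K_1\big(C(X\times\square,M_2(\C))\big)\to K_0\big(C(X,\K)\big).
\]

Let $X$ be a closed oriented manifold of dimension $2k$. The higher traces $\eta_X$ and $\#\eta_X$ of \cite{KPR} pair with a smooth finite rank projection $p$ on $X$ and with a smooth unitary $g$ on $X\times\square$ by
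\begin{align}
\langle\eta_X,[p]_0\rangle&=\frac1{(2\pi i)^k\,k!}\int_X\Tr\big[p\,(\dd p)^{2k}\big],\label{eqEven}\\
\langle\#\eta_X,[g]_1\rangle&=\frac{k!}{(2\pi i)^{k+1}(2k+1)!}\int_{X\times\square}\tr\big[g^*\dd g\,(\dd g^*\,\dd g)^k\big].\label{eqOdd}
\end{align}
These are the usual even and odd Chern characters \cite[Chap.~III]{Connes}. The first number depends only on the isomorphism class of the bundle $\ran p$, and the second one only on the homotopy class of $g$. For continuous $p$ or $g$ they are defined by any smooth representative. If $\dim X$ is odd, the parities of the traces and of the $K$-groups do not match, and both pairings are taken to be $0$.

\subsection{The higher degree Levinson's theorem}

\begin{theorem}[{\cite[Thm.~15]{KPR}}]\label{thmHigh}
Let $X$ be a closed oriented smooth submanifold of $U(2)\times(0,1)$ on which the map $y\mapsto\Omega\in\E$ is continuous. Then $\ind[\bG]_1=-[P]_0$, and
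\[
\langle\#\eta_X,[\bG]_1\rangle=-\langle\eta_X,[P]_0\rangle.
\]
\end{theorem}

\begin{proof}
The maps $\bG={\tt q}(\Omega)$ and $P=1-\Omega\Omega^*$ are continuous. The first equality is obtained as in \cite{KPR}: the isometry $\Omega$ lifts $\bG$, so the standard formula for the index map \cite[Chap.~9]{RLL} and \eqref{eqCompl} give $\ind[\bG]_1=[1-\Omega^*\Omega]_0-[1-\Omega\Omega^*]_0=-[P]_0$.

For the second equality let $\dim X=2k$. By Proposition \ref{propNormal} we can replace $\bG$ by $\beta$ and $P$ by $Q$. One has
\[
\omega:=\beta^*\dd\beta=\omega_1+\omega_2,\qquad \omega_1:=-iQ\,\dd\vartheta,\quad\omega_2:=(e^{-i\vartheta}-1)\,\beta^*\dd Q,
\]
and $\dd\beta^*\,\dd\beta=-\omega^2$. Since $\dd Q$ exchanges $\ran Q$ and $\ker Q$, one has $\beta^*(\dd Q)\beta^*=e^{i\vartheta}\dd Q$, and hence $\omega_2^2=-|1-e^{i\vartheta}|^2(\dd Q)^2$. A form of top degree on $X\times\square$ contains $\dd\vartheta$ exactly once. So, by cyclicity of the trace,
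\begin{align*}
\tr\big[\beta^*\dd\beta\,(\dd\beta^*\,\dd\beta)^k\big]&=(-1)^k(2k+1)\tr\big[\omega_1\omega_2^{2k}\big]\\
&=-i(2k+1)\,|1-e^{i\vartheta}|^{2k}\,\dd\vartheta\wedge\tr\big[Q(\dd Q)^{2k}\big].
\end{align*}
Finally $\int_0^{2\pi}|1-e^{i\vartheta}|^{2k}\,\dd\vartheta=2\pi\binom{2k}k$, and \eqref{eqOdd} becomes
\[
\langle\#\eta_X,[\beta]_1\rangle
=-\frac{k!\,(2k+1)\,2\pi i}{(2\pi i)^{k+1}(2k+1)!}\binom{2k}k\int_X\tr\big[Q(\dd Q)^{2k}\big]
=-\langle\eta_X,[Q]_0\rangle.\qedhere
\]
\end{proof}

\subsection{A sphere of boundary conditions}

The proof shows that both pairings can be computed from $Q$, without solving the eigenvalue equation. Let us apply this to the example of \cite{KPR}. Fix $\alpha$, and fix $\lambda_1,\lambda_2$ of modulus $1$ with $\Imm\lambda_1<0<\Imm\lambda_2$. Let $X$ be the set of $U\in U(2)$ with eigenvalues $\lambda_1$ and $\lambda_2$. Then $U=\lambda_1(1-Q)+\lambda_2Q$, so the map $U\mapsto\ran Q$ identifies $X$ with $\C P^1$. We give $X$ the complex orientation.

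\begin{prop}[{\cite[Prop.~17]{KPR}}]
On this manifold $\Omega$ is continuous, $\langle\eta_X,[P]_0\rangle=1$, and, with the integral understood as in \eqref{eqOdd},
\[
\frac1{24\pi^2}\int_{X\times\square}\tr\big[\bG^*\,\dd\bG\wedge\dd\bG^*\wedge\dd\bG\big]=1.
\]
\end{prop}

\begin{proof}
The matrices $C$ and $D$ are invertible on $X$. By \eqref{eqS}, $\widetilde S(\kappa)\to0$ as $\kappa\to0$, and
\[
\widetilde S(\kappa)=2is\,\Phi\big(\Phi^2+b^{-1}D^{-1}Cb^{-1}\big)^{-1}\Phi J\to2isJ\qquad\text{as }\kappa\to\infty,
\]
in both cases uniformly on $X$. So $\widetilde S$ is continuous on $X\times[0,\infty]$, and $\Omega$ is norm continuous. If $\ran Q$ is spanned by $(1,\zeta)$, then $\tr[Q(\dd Q)^2]=(1+|\zeta|^2)^{-2}\,\dd\bar\zeta\wedge\dd\zeta$, whose integral over $\C$ is $2\pi i$. Thus $\langle\eta_X,[P]_0\rangle=1$ by \eqref{eqEven} and Proposition \ref{propNormal} b). It remains to apply Theorem \ref{thmHigh} with $k=1$, for which the constant in \eqref{eqOdd} is $-1/(24\pi^2)$.
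\end{proof}

\end{document}
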